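\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\def\F{\mathbb F}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\O{\mathcal O}
\def\M{\mathcal M}
\def\V{\mathcal V}
\def\T{\mathcal T}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Atkin and Swinnerton-Dyer congruences and magnetic forms in half-integral weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

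\begin{document}

\begin{abstract}
The congruences of Atkin and Swinnerton-Dyer were proved by Scholl for cusp forms and by Allen, Long, and Saad for meromorphic modular forms. Both proofs use a cohomology group that exists only in integral weight. We prove such congruences for meromorphic cusp forms of every half-integral weight $k\geq 5/2$ on $\Gamma_0(4N)$, with an explicit modulus at good primes. The recurrences have a new shape. A pole with ordinary reduction contributes monomials in its Frobenius eigenvalues, twisted by a Legendre symbol of the trace of Frobenius. A pole with supersingular reduction contributes no factor of its own. As an application, we construct magnetic modular forms in all of these weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}\label{sec:intro}

Around 1970, Atkin and Swinnerton-Dyer \cite{ASD} found that Hecke's recurrences for Fourier coefficients survive as $p$-adic congruences on noncongruence subgroups, where Hecke's theory itself breaks down. Scholl \cite{Scholl} explained this by letting Frobenius act on the de Rham cohomology of a modular curve. In weight $k$, the coefficients of this cohomology are $\Sym^{k-2}H^1_{dR}$ of the universal elliptic curve. Kazalicki and Scholl \cite{KS} allowed poles at the cusps. Allen, Long, and Saad \cite{ALS} allowed poles in the upper half-plane $\mathfrak H$, and showed that a pole $u$ enters the recurrence through $\Sym^{k-2}H^1(E_u)$. For related results, see \cite{Zhang,Bordignon,BGKMR}.

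Much of the interest in meromorphic forms comes from the magnetic forms of Broadhurst and Zudilin \cite{BZ}, whose $n$-th coefficient is divisible by $n$ (see \cite{LN,PZ,LS,BDM}). The examples and the congruences in these works all have integral weight. When $k$ is half an odd integer, there is no $\Sym^{k-2}$, and so there is no motive attached to a pole.

We show that both phenomena nevertheless occur in half-integral weight. For a first example, put $q=e^{2\pi i\tau}$ and
$$
\theta(\tau):=\sum_{n\in\Z}q^{n^2},\qquad x(\tau):=16\,\frac{\eta(\tau)^8\eta(4\tau)^{16}}{\eta(2\tau)^{24}}=16q-128q^2+\cdots .
$$
The function $x$ is a Hauptmodul for $\Gamma_0(4)$. The weight $5/2$ form
\begin{equation}\label{eq:Phi}
\Phi:=\frac{\theta^5\,x(1-x)}{16(1-2x)^2}=\sum_{n\geq1}a_\Phi(n)q^n=q+50q^2+1764q^3+54792q^4+\cdots
\end{equation}
has a double pole at $i/2$. We prove in Subsection~\ref{ss:Phi} that
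$$
n\mid a_\Phi(mn^2)\qquad\text{for all }m\geq 1\text{ and all odd }n.
$$

To state the general results, we fix notation. Let $k=\lambda+\frac12$ with $\lambda\geq2$ an integer, let $N\geq 1$, and let $\chi$ be an even Dirichlet character modulo $4N$. Write $S_k=S_k(4N,\chi)$ for Shimura's space of cusp forms \cite{Shimura}. Write $S_k^{\rm mer}$ for the space of meromorphic forms with the same transformation law that vanish at all cusps.

Throughout, $p\nmid 2N$ is a prime. We fix an isomorphism $\C\cong\C_p$ and normalize the valuation by $v(p)=1$. Congruences are taken in the valuation ring $\O$, and $W\subset\O$ is the ring of Witt vectors of $\overline\F_p$. Put
$$
b:=\chi(p)^2p^{2\lambda-1},\qquad \psi(n):=\chi(p)\leg{(-1)^\lambda n}{p}p^{\lambda-1}.
$$
The Hecke operator $T=T(p^2)$ acts on $f=\sum a_f(n)q^n$ by
\begin{equation}\label{eq:T}
a_{Tf}(n)=a_f(p^2n)+\psi(n)a_f(n)+b\,a_f(n/p^2),
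\end{equation}
where $a_f(n)=0$ for $n\notin\Z$. For $s\geq1$ and $p^2\nmid m$, define
\begin{equation}\label{eq:c}
c_f(m,s):=\begin{cases}
a_f(mp^{2s})+\psi(m)\,a_f(mp^{2s-2})&\text{if }p\nmid m,\\
a_f(mp^{2s})-\frac bp\,a_f(mp^{2s-4})&\text{if }p\,\|\,m.
\end{cases}
\end{equation}

Let $Y/\Z[\frac1{2N}]$ be the curve classifying elliptic curves $E$ with an embedding $\mu_{4N}\hookrightarrow E$, so that $Y(\C)=\Gamma_1(4N)\backslash\mathfrak H$. Given $f\in S_k^{\rm mer}$, let $\mathfrak u\subset Y(\C)$ contain one point from each $\Gamma_0(4N)$-orbit of poles of $f$. We assume that $j(u)\in\O$ for $u\in\mathfrak u$, so that $E_u$ has good reduction. Let $\F_{p^{e_u}}$ be the field of definition of the reduction of $u$. When this reduction is ordinary, write
$$
a_u:=p^{e_u}+1-\#\overline E_u(\F_{p^{e_u}})=\alpha_u+\beta_u,\qquad \alpha_u\beta_u=p^{e_u},\qquad\alpha_u\in\Z_p^\times,
$$
and for $r\geq0$ put
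$$
\varepsilon_u:=\leg{a_u}{p}^{e_u},\qquad \gamma_{u,r}:=\varepsilon_u\,\alpha_u^{2\lambda-3-2r}\beta_u^{2r},\qquad P_u(X):=\prod_{r=0}^{\lambda-1}\left(X^{e_u}-\gamma_{u,r}\right).
$$
When the reduction is supersingular, put $P_u(X):=1$.

\begin{definition}\label{def:good}
The prime $p\nmid 2N$ is good for $f$ if the following hold.
\begin{enumerate}
\item We have $p>\lambda$, and $a_f(n)\in\O$ for all $n$.
\item The poles of $f$ on $Y$ lie in $Y(W)$ and have distinct reductions.
\end{enumerate}
\end{definition}

If $f$ has algebraic coefficients, then all but finitely many primes are good. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $f\in S_k^{\rm mer}$ and $p\nmid 2N$, and suppose that $j(u)\in\O$ for all $u\in\mathfrak u$. Put $d:=\dim S_k$ and
$$
\sum_iA_iX^i:=\det\left(X^2-TX+b\mid S_k\right)\cdot\prod_{u\in\mathfrak u}P_u(X).
$$
There is an integer $j_{f,p}$ such that, for all $s\geq1$ and all $m\geq 1$ with $p^2\nmid m$,
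$$
\sum_iA_i\,c_f(m,s+i)\equiv0\pmod{p^{(2\lambda-1)(s+d)-j_{f,p}}}.
$$
If $p$ is good for $f$, then one can take $j_{f,p}$ to be the largest order of a pole of $f$.
\end{theorem}

\begin{remark}
We have $p^{(2\lambda-1)s}=(p^{2s})^{k-1}$, so the modulus grows at the same rate as Scholl's. For $s\geq2$,
$$
c_f(m,s)-\psi(m)c_f(m,s-1)=a_f(mp^{2s})-\tfrac bp\,a_f(mp^{2s-4}).
$$
Multiplying the polynomial by $X^2-\chi(p)^2p^{2\lambda-2}$ therefore gives one recurrence for the coefficients $a_f(mp^{2s})$ themselves, the same for every $m$.
\end{remark}

\begin{example}\label{ex:simple}
Let $D=q\frac d{dq}$. For $u\in\Q\setminus\{0,1\}$, consider the weight $5/2$ form
$$
f_u:=\frac{\theta\cdot Dx}{x-u}=\sum_{n\geq1}a(n)q^n.
$$
The elliptic curve at its pole is
$$
E_u:\quad y^2=4X^3-\frac{1+14u+u^2}{12}X+\frac{1-33u-33u^2+u^3}{216}.
$$
Let $p\geq5$ be a prime with $v(u)=v(1-u)=0$, and let $a_p=p+1-\#E_u(\F_p)$. For all $m\geq 1$ we have
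\begin{equation}\label{eq:modp}
a(mp^2)\equiv\leg{a_p}{p}a_p\,a(m)\pmod p.
\end{equation}
If $p$ is ordinary with unit root $\alpha$, and $c=c_{f_u}$, then
$$
c(m,s+2)-\leg{a_p}{p}\left(\alpha+\frac{p^2}{\alpha^3}\right)c(m,s+1)+\frac{p^2}{\alpha^2}\,c(m,s)\equiv0\pmod{p^{3s-1}}.
$$
If $p$ is supersingular and $p\nmid m$, then
\begin{equation}\label{eq:ssex}
a(mp^{2s})\equiv-\leg mp\,p\,a(mp^{2s-2})\pmod{p^{3s-1}}.
\end{equation}
\end{example}

At a CM pole, the roots $\gamma_{u,r}$ can be separated by forms that do not depend on $p$. Let $\tau_0\in\mathfrak H$ be a CM point with image $u\in Y(\overline\Q)$. We say that $f\in S_k^{\rm mer}$ has \emph{type $(\tau_0,r)$} if its poles lie in $\Gamma_0(4N)\tau_0$ and
$$
(\tau-\overline\tau_0)^kf(\tau)-C\left(\frac{\tau-\overline\tau_0}{\tau-\tau_0}\right)^{r+1}
$$
is holomorphic at $\tau_0$ for some $C\neq0$. Since $k>2$, Petersson's Poincar\'e series provide forms of every type. To remove the cusp forms, we use a \emph{relation}. By this we mean a polynomial $\T$ in the operators $T(\ell^2)$, $\ell\nmid 2N$ prime, that has algebraic integer coefficients and annihilates $S_k$. When $S_k=0$, we may take $\T=1$.

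\begin{theorem}\label{thm:CM}
Let $0\leq r\leq\lambda-1$, let $f$ have type $(\tau_0,r)$, and let $\T$ be a relation. After rescaling $f$, the form $h:=\T f$ has coefficients in a number field and has the following properties, where $s\geq 1$ and $p^2\nmid m$ in (1) and (2).
\begin{enumerate}
\item If $E_u$ is ordinary at $p\nmid 2N$ and $p$ does not divide the conductor of $\End(E_u)$, then
$$
c_h(m,s+e_u)\equiv\gamma_{u,r}\,c_h(m,s)\pmod{p^{(2\lambda-1)s-1}}.
$$
\item For all but finitely many primes $p$ at which $E_u$ is supersingular,
$$
c_h(m,s)\equiv0\pmod{p^{(2\lambda-1)s-r-1}}.
$$
\item The form $h$ is magnetic of depth $\delta:=\min(2r,\lambda-1)$, in the sense that the numbers
$$
\frac{a_h(mn^2)}{n^{\delta}}\qquad(m,n\geq1,\ \gcd(n,2N)=1)
$$
have a common denominator.
\end{enumerate}
For each $f$, the relation $\T$ can be chosen so that $h$ has a pole in $\mathfrak H$.
\end{theorem}

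To our knowledge, earlier results of this kind in half-integral weight concern forms with no poles in $\mathfrak H$. For these, see \cite{DJ,BGK,Guerzhoy,Wang}. The divisibility in (3) is the one that the weakly holomorphic inputs of the Shimura--Borcherds lift satisfy in \cite{PZ}.

Our proofs replace cohomology by duality, in the manner of Zagier \cite{Zagier02} and Borcherds \cite{Borcherds}. The coefficients of $\T f$ are residues of $f$ against weakly holomorphic forms $F$ of weight $2-k$. Under this pairing, $c_{\T f}(m,s)$ becomes a sum over the cyclic isogenies of degree $p^{2s}$ from each $E_u$. At an ordinary pole, we expand this sum around the canonical lift. At a supersingular pole, the isogenous curves lie on circles near the boundary of a residue disc, and we show that summing over these circles gains a further factor of about $p^{2s}$. The last step is a local form of Dwork's trace estimate \cite[\S3.11]{Katz73}. Related $p$-adic geometry was used by Edixhoven \cite{Edixhoven} for traces of singular moduli. The description of Hecke operators by quotients of $\theta$ is that of Ramsey \cite{Ramsey}.

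Section~\ref{sec:background} collects the background. Section~\ref{sec:duality} sets up the duality and computes the Hecke operators that we need. Sections~\ref{sec:ord} and~\ref{sec:ss} contain the estimates at ordinary and supersingular poles, and Section~\ref{sec:CM} treats CM poles. The theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:ex} returns to the examples and lists what is left open.

\section{Modular forms of half-integral weight}\label{sec:background}

\subsection{Algebraic Theory}\label{ss:alg}

A form of weight $w\in\frac12+\Z$ on $\Gamma_1(4N)$ is $\theta^{2w}$ times a function on $Y$. The curve $Y$ has a smooth compactification over $\Z[\frac1{2N}]$ with geometrically connected fibers, and $q$ is a parameter at the cusp $\infty$. Both $\theta^2$ and $\theta^{-2}$ are holomorphic on $\mathfrak H$ and have integral $q$-expansions. By the $q$-expansion principle, $\theta^2$ trivializes the Hodge bundle on $Y$. By the Kodaira--Spencer isomorphism,
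$$
\varpi:=\theta^4\,\frac{dq}q
$$
generates $\Omega^1_Y$. For these facts, see Chapter 1 of \cite{Katz73}.

Let $Y_n/\Q$ classify a point $E$ of $Y$ together with a cyclic subgroup $H$ of order $p^n$. The maps $\tau\mapsto\tau$ and $\tau\mapsto p^n\tau$ define finite \'etale maps $\pi_1,\pi_2:Y_n\to Y_\Q$, with underlying curves $E$ and $E/H$. The functions
$$
\Lambda_n:=\frac{\theta(\tau)^2}{\theta(p^n\tau)^2},\qquad\Theta_n:=\frac{\theta(\tau)}{\theta(p^{2n}\tau)}
$$
are units on $Y_n$ and $Y_{2n}$ respectively, and $\Theta_n^2=\Lambda_{2n}$. In the trivialization by $\theta^2$, the dual isogeny $E/H\to E$ acts on invariant differentials by $\Lambda_n$. In particular, $0\leq v(\Lambda_n)\leq n$ at points of good reduction. Comparing $q$-expansions gives
\begin{equation}\label{eq:KS}
\pi_2^*\varpi=p^n\Lambda_n^{-2}\,\pi_1^*\varpi,\qquad\Theta_{n+n'}(\tau)=\Theta_n(\tau)\,\Theta_{n'}(p^{2n}\tau).
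\end{equation}

\subsection{\texorpdfstring{$p$-adic Theory}{p-adic Theory}}\label{ss:padic}

Let $\V$ be the ring of rigid analytic functions bounded by $1$ on the ordinary locus of $Y(\O)$. The supremum norm on $\V[\frac1p]$ equals the supremum of the absolute values of the Fourier coefficients. The operators
$$
U\sum c(n)q^n=\sum c(pn)q^n,\qquad V\sum c(n)q^n=\sum c(n)q^{pn}
$$
preserve $\V$. Moreover, $V=\Fr^*$, where $\Fr$ is the quotient by the canonical subgroup. The map $\Fr$ is defined over $\Z_p$ and lifts Frobenius (see Chapter 3 of \cite{Katz73}). Using canonical subgroups, we regard $\Lambda_n$ and $\Theta_n$ as units of $\V$.

We use $\M:=\theta^{3-2\lambda}\V$ as the module of integral $p$-adic forms of weight $2-k$. For $g\in\V$,
\begin{equation}\label{eq:Vaction}
V^{2n}(\theta^{3-2\lambda}g)=\theta^{3-2\lambda}\cdot\Theta_n^{2\lambda-3}\cdot(g\circ\Fr^{2n}).
\end{equation}
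Thus $V^2$ preserves $\M$. Since $\M=\theta(p^2\tau)^{3-2\lambda}\V$, so does $VU$.

The Hodge height $\Ht(E)\in[0,1]$ is the truncated valuation of the Hasse invariant. Each supersingular residue disc has a coordinate $t$ over $W$ with $\Ht=\min(v(t),1)$. We need the following theorem of Katz and Lubin.

\begin{theorem}[{\cite[Theorem 3.10.7]{Katz73}, \cite[Theorem 3.3]{Buzzard}}]\label{thm:KL}
An elliptic curve $E/\O$ has a canonical subgroup when $\Ht(E)<\frac p{p+1}$. Let $H\subset E$ have order $p$.
\begin{enumerate}
\item If $H$ is canonical and $\Ht(E)<\frac1{p+1}$, then $\Ht(E/H)=p\Ht(E)$. If $H$ is canonical and $\Ht(E)=\frac1{p+1}$, then $\Ht(E/H)\geq\frac p{p+1}$.
\item In every other case, $E[p]/H$ is the canonical subgroup of $E/H$.
\item If $\Ht(E)<\frac p{p+1}$ and $H$ is not canonical, then $\Ht(E/H)=\Ht(E)/p$. If $\Ht(E)\geq\frac p{p+1}$, then $\Ht(E/H)=\frac1{p+1}$.
\end{enumerate}
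\end{theorem}

The canonical subgroup of order $p^n$ gives an analytic section of $\pi_1$ over the region $\Ht<p^{2-n}/(p+1)$. Hence $\Fr^n$, $\Lambda_n$, and (for even $n$) $\Theta_{n/2}$ extend to this region. When $\Ht(E)\leq\frac1{p+1}$, the dual of the canonical isogeny is congruent to Verschiebung modulo $p^{1-\Ht(E)}$, and so $v(\Lambda_1)=\Ht(E)$. Iterating, we find
\begin{equation}\label{eq:vLambda}
v(\Lambda_n)=\frac{p^n-1}{p-1}\,\Ht(E)\qquad\text{if }\Ht(E)\leq\frac{p^{1-n}}{p+1}.
\end{equation}

\section{Meromorphic modular forms and duality}\label{sec:duality}

Let $M^\sharp$ be the space of forms of weight $2-k$ and character $\overline\chi$ on $\Gamma_0(4N)$ whose only possible pole is the cusp $\infty$. Let $M^\sharp_\O\subset\M$ consist of those with coefficients in $\O$. For $f\in S_k^{\rm mer}$ and $F\in M^\sharp$, the product $fF\,dq/q$ is a differential on $X_0(4N)$. Write $\CT$ for the constant term at $\infty$. The residue theorem gives
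\begin{equation}\label{eq:residue}
\CT(fF)=\sum_{u\in\mathfrak u}\ell_u(F),\qquad\text{where }\ \ell_u(F):=-\Res_u\left(fF\,\frac{dq}q\right).
\end{equation}

Let $\rho$ be the largest order of a pole of $f$, and let $t$ be a coordinate over $W$ on the residue disc of $u$. There are constants $\kappa_i$ such that
\begin{equation}\label{eq:ell}
\ell_u(\theta^{3-2\lambda}g)=\sum_{i<\rho}\kappa_i\,g_i\qquad\text{for }g=\sum_{i\geq0}g_i\,(t-t(u))^i.
\end{equation}
At an ordinary point $u$, this formula extends $\ell_u$ to $\M$. We call $\ell_u$ \emph{integral} if $u\in Y(W)$ and all $\kappa_i$ lie in $\O$.

If $p$ is good for $f$, then each $\ell_u$ is integral. Indeed, $f/\theta^{2\lambda+1}$ has Gauss norm at most $1$ by its $q$-expansion, and $u$ is its only pole in the residue disc. Hence $(t-t(u))^\rho f/\theta^{2\lambda+1}\in\O[[t]]$, while $\varpi/dt$ is a unit of $W[[t]]$.

\begin{lemma}\label{lem:Fm}
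Let $\T$ be a relation and $m\geq1$. There is a form $F_m\in M^\sharp_\O$ with algebraic coefficients such that $a_{\T g}(m)=\CT(gF_m)$ for every $g\in q\C[[q]]$.
\end{lemma}

\begin{proof}
By \eqref{eq:T}, we can write $a_{\T g}(m)=\sum_{n\geq 1}w_na_g(n)$, a finite sum with algebraic integers $w_n$ that do not depend on $g$. This functional vanishes on $S_k$. By Serre duality (see Theorem 3.1 of \cite{Borcherds}), that is exactly the condition for $\sum w_nq^{-n}$ to be the principal part of some $F_m\in M^\sharp$. Since $2-k<0$, the form $F_m$ is unique. It is therefore fixed by ${\rm Aut}(\C/\overline\Q)$.

Suppose that $F_m$ is not integral. Then a scalar multiple $F$ is integral, has nonzero reduction, and has a principal part that reduces to zero. The function $F^{24}\Delta^{2\lambda-3}$ reduces to a nonzero function on the compactification of $Y_{\overline\F_p}$. This reduction has no poles and vanishes at $\infty$, which is impossible.
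\end{proof}

Next we interpret $c_f(m,s)$. Define polynomials in $T$ by
\begin{equation}\label{eq:Cs}
C_0=1,\qquad C_1=T,\qquad C_2=T^2-b-\tfrac bp,\qquad C_{s+1}=TC_s-bC_{s-1}\quad(s\geq2).
\end{equation}

\begin{lemma}\label{lem:cC}
If $s\geq1$ and $p^2\nmid m$, then $c_f(m,s)=a_{C_sf}(m)$.
\end{lemma}

\begin{proof}
The case $s=1$ is \eqref{eq:T}. For $p\nmid m$ we have $\psi(m)^2=b/p$. Substituting \eqref{eq:T} into \eqref{eq:c} gives, in both cases of \eqref{eq:c},
$$
c_{Tf}(m,1)=c_f(m,2)+\left(b+\tfrac bp\right)a_f(m)
$$
and
\begin{equation}\label{eq:shift}
c_{Tf}(m,s)=c_f(m,s+1)+b\,c_f(m,s-1)\qquad(s\geq2).
\end{equation}
The claim follows by induction.
\end{proof}

The adjoint of $T$ for the pairing $\CT(fF)$ is
$$
T^*=V^2+R+bU^2,\qquad\text{where }\ R\sum c(n)q^n:=\sum\psi(-n)c(n)q^n.
$$
This is $b$ times Shimura's operator $T(p^2)$ in weight $2-k$ and character $\overline\chi$, so it preserves $M^\sharp$. Let $C_s^*$ be defined by \eqref{eq:Cs} with $T^*$ in place of $T$. It preserves $M^\sharp_\O$. Since $C_s$ commutes with $\T$, Lemmas~\ref{lem:Fm} and~\ref{lem:cC} together with \eqref{eq:residue} give
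\begin{equation}\label{eq:key}
c_{\T f}(m,s)=\CT\big((C_sf)\,F_m\big)=\CT\big(f\cdot C_s^*F_m\big)=\sum_{u\in\mathfrak u}\ell_u(C_s^*F_m).
\end{equation}
It remains to estimate each term on the right. We use two descriptions of $C_s^*$. The first serves at ordinary poles.

\begin{lemma}\label{lem:qexp}
We have $C_s^*=\sum_{\nu=0}^sV^{2(s-\nu)}L_\nu$, where $L_0=1$, $L_1=R+bU^2$, and
$$
L_\nu=b^{\nu-1}\left(RU^{2\nu-2}+bU^{2\nu}-p^{-1}VU^{2\nu-3}\right)\qquad(\nu\geq2).
$$
For $F\in M^\sharp_\O$ and $\nu\geq0$, the series $L_\nu F$ lies in $p^{(\lambda-1)\nu}\M$. It can also be written as
\begin{equation}\label{eq:split}
L_\nu F=p^{(2\lambda-1)\nu-\lambda}\,G+p^{(2\lambda-1)\nu-2\lambda}\,G',
\end{equation}
where $G,G'\in\M$ and $G'$ is a series in $q^p$.
\end{lemma}

\begin{proof}
For $s\geq 1$, define $L_s:=C_s^*-V^2C_{s-1}^*$. We have
$$
UV=1,\qquad RV=UR=0,\qquad R^2=\tfrac bp(1-VU).
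$$
Hence $(R+bU^2)C_s^*=(R+bU^2)L_s+bC_{s-1}^*$. By \eqref{eq:Cs}, it follows that $L_2=(R+bU^2)L_1-b/p$ and that $L_{s+1}=(R+bU^2)L_s$ for $s\geq2$. The formula for $L_\nu$ follows by induction from the same relations.

By its definition, $L_\nu F$ lies in $\M$, so its divisibility can be read off from its $q$-expansion. The first assertion holds for $\nu\leq 1$ by inspection, and for $\nu\geq 2$ because $(2\lambda-1)(\nu-1)-1\geq(\lambda-1)\nu$. For \eqref{eq:split}, take the two summands to be $(1-VU)L_\nu F$ and $VUL_\nu F$.
\end{proof}

The second description identifies $C_s^*$ with a multiple of Shimura's $T(p^{2s})$. It amounts to the recursions in \cite{Purkait}. We include a proof because our weight is negative.

\begin{lemma}\label{lem:geom}
If $F=\theta^{3-2\lambda}g\in M^\sharp$ and $s\geq 1$, then
$$
C_s^*F=\chi(p)^{2s}\,p^{(2\lambda-3)s}\,\theta^{3-2\lambda}\cdot\pi_{2*}\left(\Theta_s^{3-2\lambda}\,\pi_1^*g\right),
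$$
where $\pi_{2*}$ is the trace along $\pi_2:Y_{2s}\to Y$.
\end{lemma}

\begin{proof}
For $s=1$, this is the definition of $T(p^2)$ by a double coset. The terms of the trace are constant multiples of $F(M\tau)$, where $M$ runs over
$$
A=\mat{p^2}001,\qquad B_h=\mat ph0p\ \ (0<h<p),\qquad D_h=\mat1h0{p^2}\ \ (0\leq h<p^2).
$$
By the proof of Theorem 1.7 of \cite{Shimura}, the term for $A$ is $V^2F$, the terms for the $B_h$ add up to $RF$, and the term for $D_h$ is $bp^{-2}F(D_h\tau)$.

In general, a point of $Y_{2s}$ is a chain of $s$ cyclic $p^2$-isogenies whose composite is cyclic. By \eqref{eq:KS}, $\Theta_s$ is the product of the values of $\Theta_1$ along the chain. So the right side is the sum of the $s$-fold composites of the above terms, taken over the words $M_1\cdots M_s$ whose product is nonzero modulo $p$.

All of these matrices have rank one modulo $p$, so only adjacent products need to be checked. The words that survive are $D\cdots D\,B\,A\cdots A$ and $D\cdots D\,A\cdots A$. In the second case, a $D_h$ that is followed by $A$ must have $p\nmid h$. The terms $D_h$ with $p\mid h$ add up to $bp^{-1}(UF)(\tau/p)$. The sum over all words is therefore
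$$
V^{2s}+\sum_{\nu=1}^sb^{\nu-1}V^{2(s-\nu)}\left(RU^{2\nu-2}+bU^{2\nu}\right)-p^{-1}\sum_{\nu=1}^{s-1}b^\nu V^{2(s-\nu)-1}U^{2\nu-1}.
$$
This equals $C_s^*$ by Lemma~\ref{lem:qexp}.
\end{proof}

\section{Poles with ordinary reduction}\label{sec:ord}

In this section $u$ is ordinary, and we drop the subscript $u$ from $e$, $\alpha$, $\varepsilon$, and $\gamma_{r}$. Let $\mathfrak c\subset Y(W)$ be the set of canonical lifts of the $e$ Frobenius conjugates of the reduction of $u$. The map $\Fr$ permutes $\mathfrak c$ cyclically. The Legendre symbol in Theorem~\ref{thm:main} arises from the next lemma.

\begin{lemma}\label{lem:sign}
For $y\in\mathfrak c$, we have $\Theta_e(y)=\varepsilon\alpha$.
\end{lemma}

\begin{proof}
At $y$, the quotient by the canonical subgroup of order $p^e$ is an endomorphism of $E_y$ that lifts the $p^e$-power Frobenius. Its dual is \'etale, and so acts on differentials by the unit root. Thus $\Lambda_e(y)=\alpha$ and
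$$
\Theta_e(y)^2=\Lambda_e(y)\Lambda_e(\Fr^ey)=\alpha^2.
$$
On $q$-expansions, we have $\Theta_e\equiv\theta^{1-p^{2e}}\equiv\Lambda_e^{(p^e+1)/2}\pmod p$. Hence $\Theta_e(y)/\alpha$ is the sign congruent to $\alpha^{(p^e-1)/2}$. This sign is $\varepsilon$, because $\alpha\equiv a_u\pmod p$ and $\frac{p^e-1}{p-1}\equiv e\pmod 2$.
\end{proof}

\begin{lemma}\label{lem:contract}
There is a constant $j_0$ such that, for all $G\in\M$ and $n\geq0$,
$$
v\left(\ell_u\big(V^{2n}P_u(V^2)G\big)\right)\geq\lambda(2n+1)-j_0.
$$
If $G$ is a series in $q^p$, then the bound improves to $\lambda(2n+2)-j_0$. If $\ell_u$ is integral, one can take $j_0=\rho-1$.
\end{lemma}

\begin{proof}
For $y\in\mathfrak c$, let $t_y$ be a coordinate over $W$ that vanishes at $y$. We expand elements of $\M$, divided by $\theta^{3-2\lambda}$, in $\O[[t_y]]$. By \eqref{eq:KS} and Lemma~\ref{lem:sign}, the derivative of $\Fr^{2e}$ at its fixed point $y$ is $p^{2e}\alpha^{-4}$. By \eqref{eq:Vaction}, $V^{2e}$ preserves each ideal $(t_y^r)$ and acts on $(t_y^r)/(t_y^{r+1})$ by
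$$
(\varepsilon\alpha)^{2\lambda-3}\,(p^{2e}\alpha^{-4})^r=\gamma_r.
$$
Therefore $P_u(V^2)G=\theta^{3-2\lambda}g$, where $g\in\V$ vanishes to order at least $\lambda$ at every point of $\mathfrak c$.

If $G$ is a series in $q^p$, then so is $P_u(V^2)G$. In that case it equals $\theta(p^2\tau)^{3-2\lambda}\cdot(g'\circ\Fr)$ for some $g'\in\V$. Since $\Fr$ is \'etale in characteristic zero, $g'$ also vanishes to order at least $\lambda$ on $\mathfrak c$.

Now let $y\in\mathfrak c$ be the point congruent to $u$. Put $t=t_y$ and $t_i=t_{\Fr^iy}\circ\Fr^i\in W[[t]]$. By \eqref{eq:Vaction}, the expansion of $V^{2n}P_u(V^2)G$ is divisible by $t_{2n}^\lambda$ in $\O[[t]]$. In the second case it is divisible by $t_{2n+1}^\lambda$.

Since $\Fr$ lifts Frobenius and preserves $\mathfrak c$, we have $t_{i+1}\in(t_i^p,pt_i)$. It follows that $t_i\in(p,t)^{i+1}$. When $\ell_u$ is integral, $t(u)\in pW$, and \eqref{eq:ell} gives the bounds with $j_0=\rho-1$. In general, fix a closed disc $v(t)\geq\sigma>0$ that contains $u$. On this disc $v(t_{i+1})\geq\min(pv(t_i),v(t_i)+1)$, so $v(t_i)-i$ is bounded below. Cauchy's estimates then give the bounds for some $j_0$.
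\end{proof}

\begin{prop}\label{prop:ord}
Write $P_u(X)=\sum_iB_iX^i$. There is a constant $j$ such that, for all $F\in M^\sharp_\O$ and $s\geq1$,
$$
\sum_iB_i\,\ell_u(C^*_{s+i}F)\equiv0\pmod{p^{(2\lambda-1)s-j}}.
$$
If $\ell_u$ is integral, one can take $j=\rho$.
\end{prop}

\begin{proof}
By \eqref{eq:split}, we have $L_\nu F\in p^{(2\lambda-1)s-1}\M$ whenever $\nu>s$. Hence
\begin{equation}\label{eq:tail}
C^*_{s+i}F\equiv V^{2i}C_s^*F\pmod{p^{(2\lambda-1)s-1}\M}\qquad(i\geq0).
\end{equation}
Modulo $p^{(2\lambda-1)s-1}\M$, we therefore have
$$
\sum_iB_i\,C_{s+i}^*F\equiv\sum_{\nu=0}^sV^{2(s-\nu)}P_u(V^2)L_\nu F.
$$
Apply Lemma~\ref{lem:contract} to the two summands in \eqref{eq:split}. For both of them, the value of $\ell_u$ on the $\nu$-th term has valuation at least
$$
(2\lambda-1)\nu+2\lambda(s-\nu)-j_0\geq(2\lambda-1)s-j_0.
$$
Finally, $\ell_u$ is bounded on $\M$, and it maps $\M$ into $\O$ when it is integral.
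\end{proof}

\section{Poles with supersingular reduction}\label{sec:ss}

Estimating Lemma~\ref{lem:geom} term by term gives only the modulus $p^{(2\lambda-3)s}$, up to a constant. The missing $p^{2s}$ comes from cancellation in the trace, which we detect with the following lemma. Here $\|\cdot\|$ is the supremum norm on the circle $|z|=1$.

\begin{lemma}\label{lem:circle}
Let $\phi,G\in\C_p\langle z,z^{-1}\rangle$. Suppose that $\|\phi\|=1$ and that the zeros $z_1,\dots,z_M$ of $\phi$ on $|z|=1$ are simple. Then
$$
\Big|\sum_iG(z_i)\Big|\leq\|G\|\cdot\|\phi'\|.
$$
\end{lemma}

\begin{proof}
By Weierstrass preparation, $\phi=wP$, where $P=\prod(z-z_i)$ and $w$ is a unit of constant absolute value $1$. Put $\widetilde G=G\phi'/w$, so that $G(z_i)=\widetilde G(z_i)/P'(z_i)$. Since $P(0)\in\O^\times$, we have $\O\langle z,z^{-1}\rangle/(P)=\O[z]/(P)$. Thus $\widetilde G$ is congruent modulo $P$ to a polynomial of degree less than $M$ and of norm at most $\|\widetilde G\|$. By Lagrange interpolation, the sum in question is the coefficient of $z^{M-1}$ in this polynomial.
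\end{proof}

\begin{lemma}\label{lem:trace}
Let $y\in Y(\O)$ be supersingular, with $\Ht(y)\leq\frac1{p+1}$ or $\Ht(y)\geq\frac p{p+1}$. Put $\sigma=\min(\Ht(y),\frac p{p+1})$. For $n\geq1$, let $Z_n(y)$ be the set of points $z$ with $\Ht(z)=\sigma/p^{2n}$ and $\Fr^{2n}(z)=y$. Then every regular function $g$ on $Y_\O$ satisfies
$$
v\Bigg(\sum_{z\in Z_n(y)}\Theta_n(z)^{3-2\lambda}g(z)\Bigg)>2n-\frac{kp}{p^2-1}-\frac p{p+1}.
$$
\end{lemma}

\begin{proof}
Frobenius permutes the residue discs, so $Z_n(y)$ lies in a single disc. Let $t'$ and $t$ be the coordinates of Subsection~\ref{ss:padic} on this disc and on the disc of $y$. Let $\mathcal A$ be the circle $v(t')=\sigma/p^{2n}$. By Theorem~\ref{thm:KL}, $\Fr^{2n}$ maps $\mathcal A$ onto the circle $v(t)=\sigma$ if $\sigma\leq\frac1{p+1}$, and onto the disc $v(t)\geq\sigma$ otherwise.

Choose $a,a'\in\C_p$ with $v(a)=\sigma$ and $v(a')=\sigma/p^{2n}$, and use $t'/a'$ as the coordinate on $\mathcal A$. The function
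$$
\phi:=\frac{t\circ\Fr^{2n}-t(y)}a
$$
has norm $1$. Its zero set is $Z_n(y)$, and its zeros are simple because $\pi_2$ is \'etale.

By \eqref{eq:vLambda}, $\Lambda_{2n}=\Theta_n^2$ has a constant valuation $\xi$ on $\mathcal A$, and $\xi<\frac\sigma{p-1}\leq\frac p{p^2-1}$. Since $\varpi/dt$ and $\varpi/dt'$ are units, \eqref{eq:KS} gives
$$
v(\phi')=2n-2\xi+\frac\sigma{p^{2n}}-\sigma.
$$
We also have $v(\Theta_n^{3-2\lambda}g)\geq-(k-2)\xi$. By Lemma~\ref{lem:circle}, the sum has valuation greater than $2n-k\xi-\sigma$.
\end{proof}

\begin{prop}\label{prop:ss}
Let $u$ be supersingular. There is a constant $j$ such that, for all $F\in M^\sharp_\O$ and $s\geq1$,
$$
\ell_u(C_s^*F)\equiv0\pmod{p^{(2\lambda-1)s-j}}.
$$
If $\ell_u$ is integral and $p>\lambda$, one can take $j=\rho$.
\end{prop}

\begin{proof}
Write $F=\theta^{3-2\lambda}g$. Then $g$ is regular on $Y_\O$. Put $g^{(s)}:=\pi_{2*}(\Theta_s^{3-2\lambda}\pi_1^*g)$. By Lemma~\ref{lem:geom} and \eqref{eq:ell}, it suffices to bound the Taylor coefficients $g_i^{(s)}$ at $u$ for $i<\rho$. The fiber $\pi_2^{-1}(y)$ consists of the chains of $2s$ isogenies of degree $p$ that start at $E_y$ and have cyclic composite.

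Suppose first that $\ell_u$ is integral and $p>\lambda$. Then $u$ lies in the disc $v(t)\geq\frac p{p+1}$. For $y$ in this disc, Theorem~\ref{thm:KL} shows that $\pi_2^{-1}(y)$ is the image of $Z_s(y)$ under the canonical section. Lemma~\ref{lem:trace} and Cauchy's estimates give
$$
v\big(g_i^{(s)}\big)>2s-\frac{kp}{p^2-1}-(i+1)\frac p{p+1}>2s-i-2.
$$
The second inequality holds because $k\leq p-\frac12$. By $\O$-linearity, we may assume that $g$ is defined over $\Z_p$. Then $g_i^{(s)}\in W[\frac1p]$ has integer valuation, so $v(g_i^{(s)})\geq2s-i-1\geq2s-\rho$. This proves the last assertion.

In general, choose $\sigma_0>0$ with $\Ht(u)\geq\sigma_0$. Consider a chain that starts at a point $y$ with $\Ht(y)\geq\sigma_0$. Its initial run of steps of the kind in Theorem~\ref{thm:KL}(1) has length bounded in terms of $\sigma_0$. After the first step of any other kind, the canonical subgroup is the kernel of the dual of the previous step. Since the composite is cyclic, every later step is then a quotient by a non-canonical subgroup and divides the height by $p$.

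Hence there is an $n_0$, depending only on $\sigma_0$ and $p$, with the following property. After $2n_0$ steps, each chain is at a point $y'$ with $\Ht(y')\leq\frac1{p+1}$, and its continuations by $2n$ further steps correspond bijectively to $Z_n(y')$. For $s>n_0$, group the terms of $g^{(s)}(y)$ according to their first $2n_0$ steps. Within one group, \eqref{eq:KS} writes $\Theta_s$ as $\Theta_{s-n_0}$ times a constant of valuation between $0$ and $n_0$. Lemma~\ref{lem:trace} now shows that $v(g^{(s)}(y))-2s$ is bounded below, uniformly in $g$, $s$, and $y$. The same is clear for $s\leq n_0$. Cauchy's estimates finish the proof.
\end{proof}

\section{CM poles and the raising operator}\label{sec:CM}

Let $f$ have type $(\tau_0,r)$, and let $\partial=D-\frac w{4\pi{\rm Im}\,\tau}$ be the raising operator in weight $w$. Up to a nonzero constant, $\ell_u(F)$ is the $r$-th coefficient of $(\tau-\overline\tau_0)^{2-k}F$ in the variable $\frac{\tau-\tau_0}{\tau-\overline\tau_0}$. That coefficient is a fixed nonzero multiple of $\partial^rF(\tau_0)$ (see Proposition 17 of \cite{Zagier08}). We rescale $f$ so that
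\begin{equation}\label{eq:norm}
\ell_u(F)=\frac{\partial^rF(\tau_0)}{\theta(\tau_0)^{3-2\lambda+4r}}.
\end{equation}

\begin{lemma}\label{lem:CM}
With the normalization \eqref{eq:norm}, the following hold.
\begin{enumerate}
\item The functional $\ell_u$ is defined over $\overline\Q$. It is integral for all but finitely many $p$.
\item If $u$ is ordinary at $p$ and $G\in\M$, then $D^rG/\theta^{3-2\lambda+4r}$ lies in $\V$, and its value at $u$ is $\ell_u(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $E_2^*=E_2-\frac3{\pi{\rm Im}\,\tau}$. In weight $w$, the Serre derivative is $D-\frac w{12}E_2=\partial-\frac w{12}E_2^*$. We also have $12DE_2=E_2^2-E_4$ and $12\,\partial E_2^*=E_2^{*2}-E_4$. By induction on $r$, there are linear differential operators $\mathcal D_i$ of order at most $r$ on $Y$, defined over $\Z[\frac1{6N}]$, such that
$$
\frac{D^r(\theta^{3-2\lambda}g)}{\theta^{3-2\lambda+4r}}=\sum_i\mathcal D_i(g)\left(\frac{E_2}{\theta^4}\right)^i,\qquad
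\frac{\partial^r(\theta^{3-2\lambda}g)}{\theta^{3-2\lambda+4r}}=\sum_i\mathcal D_i(g)\left(\frac{E_2^*}{\theta^4}\right)^i.
$$
The number $(E_2^*/\theta^4)(\tau_0)$ is algebraic (see Proposition 27 of \cite{Zagier08}), which gives (1).

The series $E_2/\theta^4$ lies in $\V$. By Katz \cite[\S8.0]{Katz76}, its value at an ordinary CM point is $(E_2^*/\theta^4)(\tau_0)$. The reason is that the unit root line and the antiholomorphic line in $H^1_{dR}(E_u)$ are the same eigenline of $\End(E_u)$. Since $D^rG$ has an integral $q$-expansion, (2) follows.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:CM}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q$ be the characteristic polynomial of $T$ on $S_k$. Its roots are algebraic integers, so $\T=Q(T)$ is a relation. Write
$$
\sum_iH_iX^i:=\det(X^2-TX+b\mid S_k)=X^dQ(X+b/X).
$$
By \eqref{eq:shift} and \eqref{eq:key}, we have for $s\geq1$
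$$
\sum_iH_i\,c_f(m,s+i)=c_{\T f}(m,s+d)=\sum_{u\in\mathfrak u}\ell_u(C^*_{s+d}F_m).
$$
Let $X$ act on sequences by $s\mapsto s+1$. By Propositions~\ref{prop:ord} and~\ref{prop:ss}, $P_u(X)$ takes the term indexed by $u$ to a sequence divisible by $p^{(2\lambda-1)(s+d)-j}$, where $j$ does not depend on $m$. The other polynomials $P_{u'}(X)$ have coefficients in $\O$, so they preserve this divisibility. Summing over $u$ gives the congruence. If $p$ is good, then every $\ell_u$ is integral and $p>\lambda$, so we may take $j=\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CM}]
Normalize $f$ by \eqref{eq:norm}. We have $a_h(m)=\ell_u(F_m)$ and $c_h(m,s)=\ell_u(C_s^*F_m)$. By Lemmas~\ref{lem:Fm} and~\ref{lem:CM}, the coefficients of $h$ are algebraic. Hence $h/\theta^{2\lambda+1}$ is a rational function on $Y$ over a number field. Its poles on $Y$ are CM points, so they are cleared by a monic polynomial in $j(\tau)$ over $\Z$. The reciprocal of such a polynomial lies in $\Z[[q]]$. Thus the coefficients of $h$ have a common denominator.

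In (1), the point $u$ is a canonical lift. We have $D^rV^{2e_u}=p^{2e_ur}V^{2e_u}D^r$. Lemmas~\ref{lem:CM} and~\ref{lem:sign} then show that, for $G\in\M$,
$$
\ell_u(V^{2e_u}G)=p^{2e_ur}(\varepsilon_u\alpha_u)^{2\lambda-3-4r}\,\ell_u(G)=\gamma_{u,r}\,\ell_u(G).
$$
Since $\ell_u(\M)\subset\O$, the claim follows from \eqref{eq:tail} with $i=e_u$. Part (2) follows from Proposition~\ref{prop:ss} and Lemma~\ref{lem:CM}(1), with $\rho=r+1$.

For (3), fix a prime of the coefficient field above $p\nmid2N$, and choose $\C\cong\C_p$ to induce it. We claim that
\begin{equation}\label{eq:cbound}
v(a_h(m))\geq-j\qquad\text{and}\qquad v(c_h(m,s))\geq\delta s-j,
\end{equation}
where $j$ is independent of $m$ and $s$, and $j=0$ for all but finitely many primes. Suppose that $u$ is ordinary. By Lemma~\ref{lem:qexp}, the series $D^rV^{2(s-\nu)}L_\nu F_m$ is divisible by $p^{2r(s-\nu)+(\lambda-1)\nu}$, and hence by $p^{\delta s}$. Lemma~\ref{lem:CM}(2) gives \eqref{eq:cbound} with $j=0$. If $u$ is supersingular, the claim follows from Proposition~\ref{prop:ss} and Lemma~\ref{lem:CM}(1), because
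$$
(2\lambda-1)s-r-1\geq(\lambda-1)s\geq\delta s.
$$

We have $v(\psi(m))\geq\delta$ and $v(b/p)\geq2\delta$. By \eqref{eq:c}, \eqref{eq:cbound}, and induction on $s$, we get $v(a_h(mp^{2s}))\geq\delta s-j$. This holds first for $p^2\nmid m$, and then for all $m$. At the primes dividing $2N$, the integer $n$ is a unit and the coefficients of $h$ are bounded. This proves (3).

Finally, $f$ has only finitely many poles of maximal imaginary part modulo $\Z$. Choose a prime $\ell\nmid 2N$ such that no two of them differ by an element of $\Z[\frac1\ell]$, and let $\T$ be the characteristic polynomial of $T(\ell^2)$ on $S_k$, evaluated at $T(\ell^2)$. If $\tau_1$ is one of these poles, then exactly one term of $\T f$ has a pole at $\ell^{2d}\tau_1$. Hence so does $h$.
\end{proof}

\section{Examples and Related Discussions}\label{sec:ex}

\subsection{Simple poles in weight \texorpdfstring{$5/2$}{5/2}}

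For $N=1$, the curve $Y$ is the $x$-line with $0$, $1$, and $\infty$ removed, and $S_{5/2}=0$. We have (see Section 6 of \cite{ALS})
$$
Dx=x(1-x)\theta^4,\qquad E_4=(1+14x+x^2)\theta^8,\qquad E_6=(1-33x-33x^2+x^3)\theta^{12}.
$$
The last two identities give the model of $E_u$ in Example~\ref{ex:simple}. The first shows that $f_u$ vanishes at the cusps $x=0$ and $x=1$. It also vanishes at the third cusp, because $\theta$ does. The primes in the example are good for $f_u$, so Theorem~\ref{thm:main} applies with $j_{f,p}=1$.

For \eqref{eq:modp}, take $\T=1$ and note that $\ell_u(\theta^{-1}g)=-g(u)$. Modulo $p$, we have $T^*\equiv V^2$ and $\Fr^2(u)\equiv u$. By \eqref{eq:Vaction} and Lemma~\ref{lem:sign},
$$
a(mp^2)\equiv\ell_u(T^*F_m)\equiv\Theta_1(u)\,\ell_u(F_m)\equiv\leg{a_p}pa_p\,a(m)\pmod p.
$$

\subsection{The magnetic form \texorpdfstring{$\Phi$}{Phi}}\label{ss:Phi}

The pole of the form \eqref{eq:Phi} is at $x(i/2)=\frac12$, and $\ell_u(\theta^{-1}g)=-\frac1{64}\frac{dg}{dx}(\frac12)$. The function $y^{1/4}\theta(iy)$ is invariant under $y\mapsto1/(4y)$, so $\partial\theta(i/2)=0$. Consequently,
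$$
\frac{\partial(\theta^{-1}g)(i/2)}{\theta(i/2)^3}=\frac14\,\frac{dg}{dx}\Big(\frac12\Big).
$$
Thus $\Phi$ has type $(i/2,1)$, and $-16\Phi$ satisfies \eqref{eq:norm}. Every odd prime is good for $\Phi$, so \eqref{eq:cbound} holds with $\delta=1$ and $j=0$ at every odd prime. Since $\Phi\in\Z[[q]]$, we conclude that $n\mid a_\Phi(mn^2)$ for odd $n$.

\subsection{Comparison with integral weight}

In \cite{ALS}, the roots contributed by a pole are Frobenius eigenvalues of a single motive, at ordinary and supersingular primes alike. Example~\ref{ex:simple} behaves differently. There $a(1)=-16/u$ is a $p$-adic unit. At an ordinary prime, \eqref{eq:modp} shows that the unit root $\varepsilon\alpha$ really occurs in the sequence $a(p^{2s})$. It has complex absolute value $p^{1/2}$, and $\varepsilon$ is the quadratic character of the Hasse invariant. At a supersingular prime, \eqref{eq:ssex} shows that $a(p^{2s})/(-p)^s$ converges to a $p$-adic unit. The dominant root then has absolute value $p$.

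\subsection{What remains open}

Our argument depends on Hecke operators, and it gives nothing for noncongruence subgroups in half-integral weight. We have not treated weight $3/2$ or the primes dividing $2N$. We also prove no converse to Theorem~\ref{thm:CM}. In particular, we do not decide whether a magnetic form of half-integral weight must have all of its poles at CM points, which would be the analogue of a conjecture of B\"onisch, Duhr, and Maggio \cite{BDM}.

\begin{thebibliography}{BGKMR}

\bibitem[ALS]{ALS} M. Allen, L. Long, and H. Saad, \emph{Atkin and Swinnerton-Dyer congruences for meromorphic modular forms}, arXiv:2511.05718.

\bibitem[ASD]{ASD} A. O. L. Atkin and H. P. F. Swinnerton-Dyer, \emph{Modular forms on noncongruence subgroups}, Proc. Sympos. Pure Math. \textbf{19} (1971), 1--25.

\bibitem[BDM]{BDM} K. B\"onisch, C. Duhr, and S. Maggio, \emph{Some conjectures around magnetic modular forms}, arXiv:2404.04085.

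\bibitem[Borc]{Borcherds} R. E. Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. \textbf{97} (1999), 219--233.

\bibitem[Bord]{Bordignon} P. Bordignon, \emph{A $p$-adic cohomological approach to congruences of meromorphic modular forms}, arXiv:2601.12157.

\bibitem[BGK]{BGK} K. Bringmann, P. Guerzhoy, and B. Kane, \emph{Half-integral weight $p$-adic coupling of weakly holomorphic and holomorphic modular forms}, Res. Number Theory \textbf{1} (2015).

\bibitem[BGKMR]{BGKMR} K. Bringmann, P. Guerzhoy, B. Kane, M. Mertens, and L. Rolen, \emph{On $U_p$-congruences for meromorphic modular forms with supersingularity}, arXiv:2606.14020.

\bibitem[BZ]{BZ} D. Broadhurst and W. Zudilin, \emph{A magnetic double integral}, J. Aust. Math. Soc. \textbf{107} (2019), 9--25.

\bibitem[Buz]{Buzzard} K. Buzzard, \emph{Analytic continuation of overconvergent eigenforms}, J. Amer. Math. Soc. \textbf{16} (2003), 29--55.

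\bibitem[DJ]{DJ} W. Duke and P. Jenkins, \emph{Integral traces of singular values of weak Maass forms}, Algebra Number Theory \textbf{2} (2008), 573--593.

\bibitem[Edi]{Edixhoven} B. Edixhoven, \emph{On the $p$-adic geometry of traces of singular moduli}, Int. J. Number Theory \textbf{1} (2005), 495--497.

\bibitem[Gue]{Guerzhoy} P. Guerzhoy, \emph{Congruences for traces of singular moduli and Hurwitz--Kronecker class numbers}, arXiv:2602.19544.

\bibitem[Ka73]{Katz73} N. M. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Modular functions of one variable III, Lecture Notes in Math. 350, Springer, 1973, 69--190.

\bibitem[Ka76]{Katz76} N. M. Katz, \emph{$p$-adic interpolation of real analytic Eisenstein series}, Ann. of Math. \textbf{104} (1976), 459--571.

\bibitem[KS]{KS} M. Kazalicki and A. J. Scholl, \emph{Modular forms, de Rham cohomology and congruences}, Trans. Amer. Math. Soc. \textbf{368} (2016), 7097--7117.

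\bibitem[LN]{LN} Y. Li and M. Neururer, \emph{A magnetic modular form}, Int. J. Number Theory \textbf{15} (2019), 907--924.

\bibitem[LS]{LS} S. L\"obrich and M. Schwagenscheidt, \emph{Arithmetic properties of Fourier coefficients of meromorphic modular forms}, Algebra Number Theory \textbf{15} (2021), 2381--2401.

\bibitem[PZ]{PZ} V. Pa\c{s}ol and W. Zudilin, \emph{Magnetic (quasi-)modular forms}, Nagoya Math. J. \textbf{248} (2022), 849--864.

\bibitem[Pur]{Purkait} S. Purkait, \emph{Hecke operators in half-integral weight}, J. Th\'eor. Nombres Bordeaux \textbf{26} (2014), 233--251.

\bibitem[Ram]{Ramsey} N. Ramsey, \emph{Geometric and $p$-adic modular forms of half-integral weight}, Ann. Inst. Fourier \textbf{56} (2006), 599--624.

\bibitem[Sch]{Scholl} A. J. Scholl, \emph{Modular forms and de Rham cohomology; Atkin--Swinnerton-Dyer congruences}, Invent. Math. \textbf{79} (1985), 49--77.

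\bibitem[Shi]{Shimura} G. Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. \textbf{97} (1973), 440--481.

\bibitem[Wan]{Wang} W. Wang, \emph{$\ell$-adic properties of modular forms of half-integral weight with eta-quotient multipliers}, arXiv:2611.36247.

\bibitem[Za02]{Zagier02} D. Zagier, \emph{Traces of singular moduli}, Motives, polylogarithms and Hodge theory, Part I, Int. Press, 2002, 211--244.

\bibitem[Za08]{Zagier08} D. Zagier, \emph{Elliptic modular forms and their applications}, The 1-2-3 of modular forms, Springer, 2008, 1--103.

\bibitem[Zha]{Zhang} P. Zhang, \emph{Elliptic curves and Fourier coefficients of meromorphic modular forms}, arXiv:2510.23200.

\end{thebibliography}

\end{document}
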